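\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\textbf{Duality of metric entropy for\\ unconditional convex bodies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
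\maketitle

\begin{abstract}
We prove Pietsch's duality conjecture for metric entropy for every pair
of convex bodies that are unconditional in the same basis. The constant
is universal and the exponent is one: $N(K,CB)\le N(B^\circ,K^\circ)$.
The conjecture is known to fail when only one of the bodies is
unconditional. The theorem follows from a two-sided estimate of
$N(K,B)$ by a quantity symmetric in $K$ and $B^\circ$. Its main step
replaces coordinate supports that depend on a point and a functional by
one support per point, valid for all functionals, without losing a
logarithm in the entropy. For this we adapt the combination of prefix
encoders and convex separation introduced by Bednorz, Martynek and
Meller for Sudakov minoration. As consequences, entropy duality is
preserved by arbitrary unconditional sums, and covering numbers of
unconditional bodies interpolate along Calder\'on products.
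\end{abstract}

\section{Introduction}\label{sec:intro}

For origin-symmetric convex bodies $K,B\subset\R^n$, let $N(K,B)$ be the
smallest number of translates of $B$ whose union contains $K$, and write
\[
 h_K(y)=\max_{x\in K}\langle x,y\rangle,\qquad
 K^\circ=\{y:h_K(y)\le1\}.
\]
The duality conjecture for metric entropy, which goes back to
Pietsch~\cite{Pietsch}, asks for constants $a,b\ge1$, independent of
$n$, $K$ and $B$, such that
\begin{equation}\label{eq:conjecture}
 N(K,aB)\le N(B^\circ,K^\circ)^b.
\end{equation}
It is a quantitative form of Schauder's theorem that an operator and its
adjoint are compact together.

K\"onig and Milman~\cite{KM} showed that $N(K,B)$ and
$N(B^\circ,K^\circ)$ differ by a factor at most $C^n$. Bourgain, Pajor,
Szarek and Tomczak-Jaegermann~\cite{BPST} compared symmetric norms of
the two sequences of entropy numbers when one space is uniformly convex.
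Artstein, Milman and Szarek~\cite{AMS} proved \eqref{eq:conjecture} when
one body is an ellipsoid. With Tomczak-Jaegermann~\cite{AMST} they
extended it to the case where one space is $K$-convex, with $a$ and $b$
depending on the $K$-convexity constant. For arbitrary bodies,
E.~Milman~\cite{EMilman} obtained a bound with losses logarithmic in the
dimension.

The general conjecture was recently disproved~\cite{OpenAI}. In the
counterexamples the covering body is a cube. Thus \eqref{eq:conjecture}
does not follow from the invariance of one body under coordinate sign
changes. It remains to ask what happens when both bodies have this
invariance.

This is the case of diagonal operators between Banach sequence lattices.
It is not covered by~\cite{AMST}, since both lattices may contain
$\ell_1^k$ or $\ell_\infty^k$ for large $k$. The closest earlier results
compute the entropy under further assumptions. Sch\"utt~\cite{Schutt}
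and Edmunds and Netrusov~\cite{EN98} studied norms that are also
permutation invariant. Gordon, K\"onig and Sch\"utt~\cite{GKS} treated
diagonal operators from a lattice to itself. Here we settle the case of
two arbitrary lattices.

Our method comes from a different problem. In their work on Sudakov
minoration, Bednorz, Martynek and Meller~\cite{BMM} used prefix encoders
and convex separation to replace witnesses attached to pairs of labels
by witnesses attached to single labels. We show that the same exchange
is what entropy duality requires.

\subsection{The main result}

A convex body in $\R^n$ is \emph{unconditional} if it is symmetric with
respect to each coordinate hyperplane. Put $[n]=\{1,\ldots,n\}$.

\begin{theorem}[Duality for unconditional bodies]\label{thm:main}
There is a universal constant $C$ such that, for every $n$ and all
unconditional convex bodies $K,B\subset\R^n$,
\begin{equation}\label{eq:main}
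 N(K,CB)\le N(B^\circ,K^\circ)\le N(K,C^{-1}B).
\end{equation}
Consequently, every compact diagonal operator $u:X\to Y$ between real
Banach spaces with $1$-unconditional bases satisfies
\begin{equation}\label{eq:operators}
 C^{-1}e_k(u)\le e_k(u^*)\le Ce_k(u)\qquad(k\ge1).
\end{equation}
\end{theorem}

Here $e_k(u)=\inf\{\eps>0:N(uB_X,\eps B_Y)\le2^{k-1}\}$. No regularity
of these numbers is assumed, and the index is the same on both sides.
Intervals in $\R$ show that the exponent $b=1$ cannot be lowered.

We deduce the theorem from a description of the covering number by two
parameters. Each depends only on the products $|x_iy_i|$ with $x\in K$
and $y\in L=B^\circ$.

\begin{definition}
Let $K,L\subset\R^n$ be unconditional convex bodies. Their \emph{volume
number} is
\[
 V(K,L)=\max_{I\subset[n]}\ \max_{x\in K,\,y\in L}\
        \prod_{i\in I}\bigl(|I|\,|x_iy_i|\bigr),
\]
where the empty product is one. Their \emph{support number} $m(K,L)$ is
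the least integer $m\ge0$ for which some family $\F$ of at most $2^m$
subsets of $[n]$, each with at most $m$ elements, satisfies
\begin{equation}\label{eq:pairwise}
 \max_{x\in K}\ \max_{y\in L}\ \min_{S\in\F}\
        \sum_{i\notin S}|x_iy_i|\le1.
\end{equation}
\end{definition}

\begin{theorem}[A self-dual covering estimate]\label{thm:formula}
For every integer $r\ge1$ there is $c_r>0$, depending only on $r$, with
the following property. If $K,L\subset\R^n$ are unconditional convex
bodies, $m=m(K,L)$ and $V=V(K,L)$, then
\begin{equation}\label{eq:formula}
 N(K,3L^\circ)\le2^{19m}V
 \qquad\text{and}\qquad
 2^{rm}V\le N(K,c_rL^\circ).
\end{equation}
\end{theorem}

Neither parameter can be omitted. In dimension one, $m\le1$ while the
covering number is unbounded. For $K=B_1^n$ and $L=sB_1^n$ with $s>6$,
we have $V\le e^s$ while $N(K,3L^\circ)\ge n$.

\subsection{The proof mechanism}

As in Sch\"utt's work, we cover $K$ by first choosing a small set $A$ of
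coordinates and then covering the section of $K$ by $\R^A$. The volume
number pays for the second step. The first requires a small family $\G$
such that
\begin{equation}\label{eq:uniform}
 \max_{x\in K}\ \min_{A\in\G}\ \max_{y\in L}\
        \sum_{i\notin A}|x_iy_i|\le2.
\end{equation}
Condition \eqref{eq:pairwise} is symmetric in $K$ and $L$, and
\eqref{eq:uniform} is not. The main problem is to pass from the first to
the second.

For a fixed $x$, convex separation gives a law on $\F$ that works on
average against every $y$. We let $A$ consist of the coordinates that
this law covers with probability at least one half. The law depends on
$x$ and may charge many sets, so we must bound the number of sets $A$
that arise. Prefix encoders show that it is at most $2^{7m}|\F|^2$.

The other problem is to absorb all factors of the form $C^m$. Averaging
a bounded number of points of $K$ shows that any fixed power of $2^m$ is
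recovered by a fixed change of scale. This gives the exponent one in
\eqref{eq:main}.

Sections~\ref{sec:encoders} and~\ref{sec:selection} construct $\G$, and
Section~\ref{sec:packing} contains the averaging argument. The theorems
are proved in Section~\ref{sec:proof} and applied in
Section~\ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattice norms, packings, and coordinate sections}

Until Section~\ref{sec:consequences}, $K$ and $L$ are unconditional
convex bodies in $\R^n$, and
\[
 \norm{x}=h_L(x)=\max_{y\in L}\sum_i|x_iy_i|
\]
is the norm with unit ball $L^\circ$. Absolute values and inequalities
of vectors are coordinatewise. If $|z|\le|x|$, then
$\norm{z}\le\norm{x}$, and $x\in K$ implies $z\in K$. For $I\subset[n]$
we denote by $x_I$ the coordinate projection of $x$ onto $\R^I$. The
section $K_I=K\cap\R^I$ is also the projection of $K$.

A set is \emph{$\eps$-separated} if its distinct points have distance
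greater than $\eps$. Let $M(T,\eps)$ be the largest size of such a
subset of a compact set $T$. A largest such subset is an $\eps$-net of
$T$, and, as for any norm,
\begin{equation}\label{eq:pack}
 N(T,\eps L^\circ)\le M(T,\eps)\le N(T,\tfrac\eps2L^\circ).
\end{equation}

The next proof uses the extremal vectors from Lozanovskii's
factorization~\cite{Lozanovskii}.

\begin{lemma}[Boxes in a coordinate section]\label{lem:section}
Let $A\subset[n]$ and $k=|A|$. There is a set of at most $4^k$ vectors
$\xi\in2K_A$, positive on $A$, such that every $z\in K_A$ satisfies
$|z|\le\xi$ for one of them. Moreover,
\begin{equation}\label{eq:section}
 N(K_A,L^\circ)\le32^k\,V(K,L).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Choose nonnegative $x\in K_A$ and $y\in L_A$
maximizing $\prod_{i\in A}x_i$ and $\prod_{i\in A}y_i$. Both are positive
on $A$. Differentiating $\sum_{i\in A}\log((1-t)x_i+t|z_i|)$ at $t=0$,
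and arguing in the same way for $y$, we get
\begin{equation}\label{eq:loz}
 \sum_{i\in A}\frac{|z_i|}{x_i}\le k\quad(z\in K),\qquad
 \sum_{i\in A}\frac{|w_i|}{y_i}\le k\quad(w\in L).
\end{equation}
For $z\in K_A$ put $j_i=\lfloor|z_i|/x_i\rfloor$. These nonnegative
integers have sum at most $k$, so there are at most
$\binom{2k}{k}\le4^k$ possible vectors $j$. The vector
$\xi_i=(j_i+1)x_i$ satisfies $|z|\le\xi\le|z|+x$. This proves the first
assertion.

Recording also the signs of $z$, we cover $K_A$ by $8^k$ boxes with side
lengths $x_i$. By \eqref{eq:loz}, the box
$Q=\{v\in\R^A:|v_i|\le1/(ky_i)\}$ lies in $L^\circ$. Let
$I=\{i\in A:kx_iy_i>1\}$. The number of translates of $Q$ needed for
each of the $8^k$ boxes is at most
\[
 \prod_{i\in A}\lceil kx_iy_i\rceil
 \le2^k\prod_{i\in I}kx_iy_i
 \le2^k\binom{k}{|I|}V(K,L)\le4^k\,V(K,L).
\]
Here we used $(k/l)^l\le\binom kl$ for $1\le l\le k$.
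\end{proof}

\subsection{Inputs from earlier work}

The main theorems use only the following form of convex separation,
which is the classical minimax theorem.

\begin{proposition}[Minimax]\label{input:minimax}
Let $D\subset\R^n$ be nonempty, compact and convex, and let $(f_j)$ be a
finite nonempty family of linear functions. If $\min_jf_j(y)\le u$ for
every $y\in D$, then some convex combination of the $f_j$ is at most $u$
on all of $D$.
\end{proposition}

Two further results are needed in Section~\ref{sec:consequences} only.
For unconditional convex bodies $K_0,K_1$ and $0<\theta<1$, their
\emph{Calder\'on product}~\cite{Calderon} is the unconditional convex
body
\[
 K_0^{1-\theta}K_1^\theta
 =\{z:|z|\le|x^0|^{1-\theta}|x^1|^\theta
          \text{ for some }x^0\in K_0,\ x^1\in K_1\}.
\]

\begin{proposition}[Polars of products, \cite{Lozanovskii}]\label{input:product}
One has
$(K_0^{1-\theta}K_1^\theta)^\circ=(K_0^\circ)^{1-\theta}(K_1^\circ)^\theta$.
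\end{proposition}

\begin{proposition}[The $K$-convex case, \cite{AMST}]\label{input:AMST}
For every $\kappa$ there are $a,b$ such that \eqref{eq:conjecture} holds
whenever one of the normed spaces with unit balls $K$ and $B$ has
$K$-convexity constant at most $\kappa$.
\end{proposition}

\section{Prefix encoders of half-covered sets}\label{sec:encoders}

Let $\G$ be a nonempty family of $k$-element subsets of $[n]$. Write each
$A\in\G$ as an increasing word $(i_1,\ldots,i_k)$. Let $n_j(A)$ count the
members of $\G$ that begin with $(i_1,\ldots,i_j)$, so that $n_0(A)=|\G|$
and $n_k(A)=1$. Following~\cite[Section~3]{BMM}, give the elements of $A$
the nonnegative weights
\[
 \tau_A(i_j)=\log\frac{n_{j-1}(A)}{n_j(A)},
\]
and extend $\tau_A$ additively to subsets of $A$. The sum telescopes:
\begin{equation}\label{eq:budget}
 \tau_A(A)=\log|\G|.
\end{equation}

The next lemma is the counting inequality of~\cite[Lemma~3.1]{BMM} for a
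single word length. We include their argument.

\begin{lemma}[Prefix counting]\label{lem:kraft}
For every $S\subset[n]$,
\begin{equation}\label{eq:kraft}
 \sum_{A\in\G}e^{-\tau_A(A\setminus S)}\le2^{k+|S|}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $J\subset[k]$ and $D\subset S$ of equal size. Consider the words
$A\in\G$ with $A\cap S=D$ and $\{j:i_j\in S\}=J$. Since the words are
increasing, $J$ and $D$ determine their letters at the positions in $J$.

Walk at random from the root of the tree of prefixes of $\G$. At a step
$j\notin J$, choose a child with probability proportional to the number
of words below it. At a step $j\in J$, follow the letter determined by
$J$ and $D$, and stop if there is no such child. The walk reaches a word
$A$ of the kind considered with probability
\[
 \prod_{j\notin J}\frac{n_j(A)}{n_{j-1}(A)}=e^{-\tau_A(A\setminus S)}.
\]
These events are disjoint, so each pair $(J,D)$ contributes at most one
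to \eqref{eq:kraft}. There are at most $2^{k+|S|}$ pairs.
\end{proof}

Let $\F$ be a nonempty family of subsets of $[n]$. We call $A\subset[n]$
\emph{half-covered} by $\F$ if some probability law $\nu$ on $\F$
satisfies
\[
 \nu\{S:i\in S\}\ge\tfrac12\qquad(i\in A).
\]

\begin{proposition}[The number of half-covered sets]\label{prop:count}
Suppose every member of $\F$ has at most $m$ elements, where $m\ge0$ is
an integer. Then every set half-covered by $\F$ has at most $2m$
elements, and there are at most $2^{7m}|\F|^2$ such sets.
\end{proposition}

\begin{proof}
If $A$ is half-covered through $\nu$, then $|A|/2\le\E_\nu|S|\le m$.

Let $\G_k$ be the family of all half-covered sets of size $k$. Assume it
is nonempty and form its prefix weights. For $A\in\G_k$ and a
corresponding law $\nu$, \eqref{eq:budget} gives
\[
 \E_\nu\tau_A(A\setminus S)
 =\sum_{i\in A}\tau_A(i)\,\nu\{S:i\notin S\}\le\tfrac12\log|\G_k|.
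\]
Hence some $S\in\F$, depending on $A$, satisfies
$e^{-\tau_A(A\setminus S)}\ge|\G_k|^{-1/2}$. Summing over $A$ and
applying Lemma~\ref{lem:kraft}, we obtain
\[
 |\G_k|^{1/2}
 \le\sum_{S\in\F}\sum_{A\in\G_k}e^{-\tau_A(A\setminus S)}
 \le2^{k+m}|\F|.
\]
It remains to square, sum over $k$, and use
$\sum_{k=0}^{2m}4^k\le2^{5m}$.
\end{proof}

\begin{remark}
The exponent two is the one given by Shearer's entropy
inequality~\cite{CGFS}, as used by Friedgut and Kahn~\cite{FK} to count
copies of a fixed hypergraph. There the fractional cover is the same for
all copies. In Proposition~\ref{prop:count} it varies with $A$. The
pointwise inequality \eqref{eq:kraft} permits this at a cost exponential
in $m$.
\end{remark}

\section{Selection of one support for all functionals}\label{sec:selection}

\begin{lemma}[A common support]\label{lem:common}
Let $x\in\R^n$, $u>0$, and let $\F$ be a family of subsets of $[n]$.
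Suppose that for each $y\in L$ there is $S\in\F$ with
$\sum_{i\notin S}|x_iy_i|\le u$. Then some set $A$ half-covered by $\F$
satisfies $\norm{x_{A^c}}\le2u$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{input:minimax} on $D=L\cap\R_+^n$ to the functions
$y\mapsto\sum_{i\notin S}|x_i|y_i$. It gives a law $\nu$ on $\F$ with
\[
 \sum_i|x_i|y_i\,\nu\{S:i\notin S\}\le u\qquad(y\in D).
\]
Let $A$ be the set of all $i$ with $\nu\{S:i\in S\}\ge1/2$. Outside $A$
the probability in the sum exceeds $1/2$. Therefore
$\sum_{i\notin A}|x_i|y_i\le2u$ for every $y\in D$.
\end{proof}

\begin{theorem}[A small family of supports]\label{thm:selection}
Let $m=m(K,L)$. There is a family $\G$ of at most $2^{9m}$ subsets of
$[n]$, each with at most $2m$ elements, such that every $x\in K$
satisfies $\norm{x_{A^c}}\le2$ for some $A\in\G$. In particular,
\begin{equation}\label{eq:selection}
 K\subset\bigcup_{A\in\G}(K_A+2L^\circ).
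\end{equation}
\end{theorem}

\begin{proof}
Take $\F$ as in the definition of $m(K,L)$, and let $\G$ consist of the
sets half-covered by $\F$. Lemma~\ref{lem:common} with $u=1$ gives the
approximation. Proposition~\ref{prop:count} and $|\F|\le2^m$ give the two
size bounds.
\end{proof}

\section{Packings and the support number}\label{sec:packing}

We now bound the support number by the entropy. Fix an integer $r\ge1$
and put
\begin{equation}\label{eq:constants}
 R=3r,\qquad\eta=\frac1{8R},\qquad\eps_r=\frac{\eta}{2e}\,2^{-R}.
\end{equation}

\subsection{The size of the supports}

\begin{lemma}[Small entropy forces sparsity]\label{lem:sparse}
Let $k\ge0$ be an integer with $M(K,\eps_r)<2^{R(k+1)}$. For every
$x\in K$ there is $A(x)\subset[n]$ with
\begin{equation}\label{eq:sparse}
 |A(x)|\le2k,\qquad\norm{x_{A(x)^c}}\le2\eta.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in K$ and $y\in L$. Relabel the coordinates so that the numbers
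$a_i=|x_iy_i|$ are nonincreasing, and put $l=k+1$. We claim that
$\sum_{i\ge l}a_i\le\eta$.

Suppose not. Then there are disjoint sets $G_1,\ldots,G_l$ with
$\sum_{i\in G_j}a_i\ge\eta/(2l)$. Indeed, if $a_l\ge\eta/(2l)$, take the
first $l$ singletons. Otherwise run through the indices $i\ge l$ and
close a group whenever its sum reaches $\eta/(2l)$. Each closed group,
and the last unfinished one, has sum less than $\eta/l$. So at least $l$
groups are closed.

For $t\in[-1,1]^l$ the point $x(t)=\sum_jt_jx_{G_j}$ lies in $K$, and
\[
 \norm{x(t)-x(t')}\ge\frac{\eta}{2l}\sum_j|t_j-t_j'|.
\]
Put $\rho=2l\eps_r/\eta=2^{-R}l/e$. An $\ell_1$-ball of radius $\rho$ in
$\R^l$ has volume $(2\rho)^l/l!$. A maximal subset of the cube that is
$\rho$-separated in $\ell_1$ therefore has at least
$l!/\rho^l\ge2^{Rl}$ points. Its image is $\eps_r$-separated in $K$,
contrary to the assumption. This proves the claim.

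Now apply Lemma~\ref{lem:common} with $u=\eta$ to the family of all sets
of size at most $k$. The resulting set has at most $2k$ elements by
Proposition~\ref{prop:count}.
\end{proof}

\subsection{The number of supports}

\begin{proposition}\label{prop:support}
One has $M(K,\eps_r)\ge2^{r\,m(K,L)}$.
\end{proposition}

\begin{proof}
Let $Z$ be an $\eps_r$-net of $K$ consisting of $M=M(K,\eps_r)$ points of
$K$. Choose the integer $k\ge0$ with $2^{Rk}\le M<2^{R(k+1)}$. Since
$R=3r$, it suffices to prove $m(K,L)\le3k$. Fix sets $A(x)$ as in
\eqref{eq:sparse}. If $k=0$, then $\norm{x}\le2\eta\le1$ on $K$ and
$m(K,L)=0$. Assume $k\ge1$, so that $M\le2^{2Rk}$.

Choose points $x^1,x^2,\ldots$ of $K$, with sets $A_t=A(x^t)$, for as
long as it is possible to have
\begin{equation}\label{eq:greedy}
 \norm{x^t_{A_s^c}}>1\qquad(s<t).
\end{equation}
By \eqref{eq:sparse} the sets $A_t$ are distinct, so the process ends
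after some number $T$ of steps. At that point $\{A_1,\ldots,A_T\}$
satisfies \eqref{eq:pairwise}. It remains to show that $T\le2^{3k}$.

Say that a set $S$ \emph{serves} $t$ if $\norm{x^t_{S^c}}\le3/4$. If $S$
serves $t$ and $s<t$, then $A_s\cap S\ne A_t\cap S$. Otherwise
$A_s^c\subset A_t^c\cup S^c$, which gives
$\norm{x^t_{A_s^c}}\le2\eta+3/4\le1$ and contradicts \eqref{eq:greedy}.
Hence $S$ serves at most $2^{|S|}$ indices.

Take any $t_1,\ldots,t_{2R}\in[T]$. The average
$\bar x=\frac1{2R}\sum_j|x^{t_j}|$ lies in $K$, so it is within $\eps_r$
of some $z\in Z$. With $S=A(z)$ we have
$\norm{\bar x_{S^c}}\le\eps_r+2\eta\le3\eta$. Since
$|x^{t_j}|\le2R\bar x$ and $6R\eta=3/4$, the set $S$ serves every $t_j$.
Counting the tuples $(t_1,\ldots,t_{2R})$ gives
\[
 T^{2R}\le M\,(2^{2k})^{2R}\le2^{6Rk}.
\]
Thus $T\le2^{3k}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
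By \eqref{eq:selection} and \eqref{eq:section},
\[
 N(K,3L^\circ)\le\sum_{A\in\G}N(K_A,L^\circ)
 \le2^{9m}32^{2m}V=2^{19m}V.
\]

For the second inequality we realize the two factors on complementary
sets of coordinates. Let $I$, $x$ and $y$ attain $V$, and put $k=|I|$.
Since $V\ge1$, the products $x_iy_i$ with $i\in I$ are nonzero. The
section $K_I$ contains a box of volume $2^k\prod_{i\in I}|x_i|$. The
section of $\eps_rL^\circ$ by $\R^I$ lies in
$\{v:\sum_{i\in I}|v_iy_i|\le\eps_r\}$, which has volume
$(2\eps_r)^k/(k!\prod_{i\in I}|y_i|)$. Comparing volumes, we get
\begin{equation}\label{eq:volume}
 M(K_I,\eps_r)\ge\frac{k!}{\eps_r^k}\prod_{i\in I}|x_iy_i|
 \ge(e\eps_r)^{-k}V\ge2^{rk}V.
\end{equation}
This also holds, trivially, when $k=0$.

Let $J=I^c$ and $m'=m(K_J,L_J)$, with $m'=0$ if $J$ is empty. Adjoining
$I$ to each member of a family that realizes $m'$ shows that
$m\le k+m'$. The norm defined by $L_J$ on $\R^J$ is the restriction of
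$\norm{\cdot}$, so Proposition~\ref{prop:support} gives
$M(K_J,\eps_r)\ge2^{rm'}$.

Let $v$ and $w$ range over largest $\eps_r$-separated subsets of $K_I$
and $K_J$. The points $(v+w)/2$ lie in $K$. They are
$(\eps_r/2)$-separated, because coordinate projections do not increase
the norm. By \eqref{eq:pack} and \eqref{eq:volume},
\[
 N(K,\tfrac{\eps_r}4L^\circ)\ge2^{r(k+m')}V\ge2^{rm}V.
\]
We may take $c_r=\eps_r/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=B^\circ$. The numbers $m$ and $V$ do not change when $K$ and $L$
are interchanged. Use the first inequality of \eqref{eq:formula} for
$(K,L)$, and the second for $(L,K)$ with $r=19$:
\[
 N(K,3B)\le2^{19m}V\le N(B^\circ,c_{19}K^\circ).
\]
Replacing $K$ by $c_{19}K$ gives the left inequality in \eqref{eq:main},
with $C=3/c_{19}$. The right inequality is the left one for the pair
$(B^\circ,C^{-1}K^\circ)$.

Let $u$ be a compact diagonal operator, and let $P_n$ be the basis
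projections of $Y$. Then $P_nu\to u$ in norm, and $e_k$ is $1$-Lipschitz
in the operator norm. So we may assume that $u$ has finitely many nonzero
entries. Coordinate projections have norm one, and deleting the other
coordinates changes neither $e_k(u)$ nor $e_k(u^*)$. Now take $K=uB_X$
and $B=\eps B_Y$. Since $u^*$ maps $K^\circ$ bijectively onto $B_{X^*}$,
we have $N(B^\circ,K^\circ)=N(u^*B_{Y^*},\eps B_{X^*})$. Thus
\eqref{eq:main} implies \eqref{eq:operators}.
\end{proof}

\section{Two consequences}\label{sec:consequences}

\subsection{Unconditional sums}

The coordinates may be replaced by blocks of any dimension, provided
duality holds in each block. Let $K_i,B_i\subset\R^{d_i}$, $i\in[n]$, be
origin-symmetric convex bodies, with associated norms
$\norm{\cdot}_{K_i}$ and $\norm{\cdot}_{B_i}$. For unconditional convex
bodies $K,B\subset\R^n$, put
\[
 \bK=\{(x_i)_i:(\norm{x_i}_{K_i})_i\in K\},\qquad
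 \bB=\{(x_i)_i:(\norm{x_i}_{B_i})_i\in B\}.
\]

\begin{corollary}\label{cor:sums}
Suppose $a,b\ge1$ and
\begin{equation}\label{eq:blocks}
 N(K_i,asB_i)\le N(B_i^\circ,sK_i^\circ)^b\qquad(i\in[n],\ s>0).
\end{equation}
Then, with a universal constant $C'$,
\[
 N(\bK,C'a\bB)\le N(\bB^\circ,\bK^\circ)^{39b}.
\]
In particular, suppose that in each block one of the two spaces has
$K$-convexity constant at most $\kappa$. Then $(\bK,\bB)$ satisfies
\eqref{eq:conjecture} with constants depending only on $\kappa$.
\end{corollary}

\begin{proof}
Write $L=B^\circ$, $L_i=B_i^\circ$ and $\bL=\bB^\circ$. Maximizing in each
block separately gives
\[
 \bL=\{(y_i)_i:(\norm{y_i}_{L_i})_i\in L\},\qquad
 h_{\bK}((y_i)_i)=h_K\bigl((h_{K_i}(y_i))_i\bigr).
\]
Dilating $K_i$, and rescaling the $i$th coordinate of $K$ inversely,
changes neither $\bK$ nor \eqref{eq:blocks}. So we may assume that
$\max_{L_i}h_{K_i}=1$. Then $K_i\subset B_i$, and some $v_i\in L_i$ has
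$h_{K_i}(v_i)=1$.

Put $c=c_1/2\le1/16$, $D=\log N(\bL,c\bK^\circ)$ and $m=m(K,L)$. The map
$y\mapsto(y_iv_i)_i$ sends $L$ into $\bL$ and carries the norm $h_K$ to
$h_{\bK}$. By \eqref{eq:formula} and \eqref{eq:pack},
\begin{equation}\label{eq:mD}
 2^m\le N(L,c_1K^\circ)\le e^D.
\end{equation}
We prove that $N(\bK,4a\bB)\le e^{39bD}$. Replacing $K$ by $cK$ then gives
the assertion. If $m=0$, then $\bK\subset\bB$, so we may assume $m\ge1$
and hence $D>0$.

Apply Theorem~\ref{thm:selection} and the first part of
Lemma~\ref{lem:section} to the vectors $(\norm{x_i}_{K_i})_i$. They show
that $\bK$ is covered by at most $2^{9m}4^{2m}\le e^{13D}$ sets
$\Pi+2\bB$, where
\[
 \Pi=\prod_{i\in A}\xi_iK_i,\qquad|A|\le2m,\quad\xi\in2K_A,\quad
 \xi_i>0\ (i\in A).
\]
It suffices to cover each $\Pi$ by $e^{26bD}$ translates of $2a\bB$.

The function $H_i(s)=\log N(L_i,sK_i^\circ)$ is nonincreasing, vanishes at
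$s=1$, and tends to infinity as $s\to0$. Put $q=13D$. The set
\[
 \Sigma=\Bigl\{s\in\{1,\tfrac12,\tfrac14,\ldots\}^A:
             \sum_{i\in A}H_i(s_i)\le q\Bigr\}
\]
is therefore finite and nonempty. We claim that
\begin{equation}\label{eq:precision}
 \min_{s\in\Sigma}\sum_{i\in A}\xi_iy_is_i\le1
       \qquad(y\in L_A,\ y\ge0).
\end{equation}
By continuity we may assume that all $w_i=\xi_iy_i$, $i\in A$, are
positive. Let $s_i$ be the smallest number in $\{1,\frac12,\ldots\}$ with
$H_i(s_i)\le qw_is_i$. If $\sum_iw_is_i\le1$, then $s\in\Sigma$ and the
claim holds. Suppose that $\sum_iw_is_i>1$.

By minimality, $H_i(s_i/2)>qw_is_i/2$. So $L_i$ has a subset of size at
least $e^{qw_is_i/2}$ that is $(s_i/2)$-separated in $h_{K_i}$. Draw $p_i$
and $p_i'$ uniformly from this subset, all choices being independent.
Partition $\bL$ into at most $e^D$ parts of $h_{\bK}$-diameter at most
$2c$. The points $(y_ip_i)_i$ and $(y_ip_i')_i$ fall into the same part
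with probability at least $e^{-D}$. When they do, $\xi/2\in K$ gives
\[
 \frac14\sum_{i:\,p_i\ne p_i'}w_is_i\le2c\le\frac18.
\]
Then $p_i=p_i'$ on a set $J\subset A$ with $\sum_{i\in J}w_is_i>1/2$. For
a fixed such $J$, this has probability at most $e^{-q/4}$. By
\eqref{eq:mD},
\[
 e^{-D}\le2^{|A|}e^{-q/4}\le e^{2D-13D/4},
\]
a contradiction. This proves \eqref{eq:precision}.

Proposition~\ref{input:minimax} now gives a law on $\Sigma$ for which
$(\xi_i\E s_i)_{i\in A}\in B$. Put $\sigma_i=2\E s_i$. By Markov's
inequality, $s_i\le\sigma_i$ with probability at least $1/2$. Hence
\[
 \sum_iH_i(\sigma_i)\le2\,\E\sum_iH_i(s_i)\le26D.
\]
By \eqref{eq:blocks}, $\Pi$ is covered by at most $e^{26bD}$ translates of
$\prod_{i\in A}a\xi_i\sigma_iB_i\subset2a\bB$, as required. The last
assertion follows from Proposition~\ref{input:AMST}.
\end{proof}

\subsection{Interpolation of covering numbers}

Edmunds and Netrusov~\cite{EN11} showed that entropy numbers need not
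interpolate under the real method, and their counterexample is a diagonal
operator. For lattices, the complex method is described by Calder\'on
products~\cite{Calderon}. Theorem~\ref{thm:formula} shows that diagonal
operators do interpolate along these products.

\begin{corollary}\label{cor:interpolation}
Let $K_0,K_1,B_0,B_1\subset\R^n$ be unconditional convex bodies and
$0<\theta<1$. With a constant $C_\theta$ depending only on $\theta$,
\[
 N\bigl(K_0^{1-\theta}K_1^\theta,\ C_\theta B_0^{1-\theta}B_1^\theta\bigr)
 \le N(K_0,B_0)^{1-\theta}N(K_1,B_1)^\theta.
\]
\end{corollary}

\begin{proof}
Denote the two products by $K_\theta$ and $B_\theta$. For
$j\in\{0,\theta,1\}$ let $m_j$ and $V_j$ be the parameters of
$(K_j,B_j^\circ)$. By Proposition~\ref{input:product}, any
$x\in K_\theta$ and $y\in B_\theta^\circ$ satisfy
\[
 |x_iy_i|\le|x_i^0y_i^0|^{1-\theta}|x_i^1y_i^1|^\theta\qquad(i\in[n])
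\]
for some $x^j\in K_j$ and $y^j\in B_j^\circ$. Thus
$V_\theta\le V_0^{1-\theta}V_1^\theta$. If $\F_0$ and $\F_1$ realize $m_0$
and $m_1$, then by H\"older's inequality the unions $S_0\cup S_1$, with
$S_j\in\F_j$, satisfy \eqref{eq:pairwise} for
$(K_\theta,B_\theta^\circ)$. Thus $m_\theta\le m_0+m_1$.

Choose an integer $r\ge19/\min\{\theta,1-\theta\}$. By \eqref{eq:formula},
\[
 N(K_\theta,3B_\theta)
 \le(2^{rm_0}V_0)^{1-\theta}(2^{rm_1}V_1)^\theta
 \le N(K_0,c_rB_0)^{1-\theta}N(K_1,c_rB_1)^\theta.
\]
Replace $B_0$ and $B_1$ by $B_0/c_r$ and $B_1/c_r$, and take
$C_\theta=3/c_r$.
\end{proof}

\section{Remarks on the argument}\label{sec:remarks}

The prefix encoders enter only through Proposition~\ref{prop:count}. A
half-covered set lies in the union of $O(\log m)$ sets sampled from its
law, so sampling alone would bound the number of supports by
$e^{O(m\log m)}$. This would leave an unbounded exponent in
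\eqref{eq:conjecture}. The encoders remove the logarithm by counting the
supports without listing the sets that cover them.

In~\cite{BMM}, separation in a product space mixes encoders so that their
weights become feasible witnesses. Here separation mixes the reference
sets, one point of $K$ at a time, and a single encoder for each size then
counts the outcomes. In both arguments it is essential that the prefix
inequality holds for reference sets that are not among the encoded words.

The common basis is used through coordinate projections and positive
averages, which preserve both bodies. By~\cite{OpenAI}, this assumption
cannot be reduced to unconditionality of one body. The argument does not
decide whether \eqref{eq:conjecture} holds for $B=B_1^n$ and an arbitrary
symmetric $K$. It also bypasses the convexified packing numbers
of~\cite{AMST}, and gives no comparison of those with ordinary packing
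numbers.

\end{document}
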